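\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Homogeneous cooling of two inelastic hard disks and the failure of the Brenig--Salazar hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elskens argued that the Brenig--Salazar moment hierarchy misdescribes inelastic hard spheres, and he proposed a test. The failure of the hierarchy is proved here, both for isotropic states and for $N$ spheres in a periodic box. The true cooling is then determined for two disks, that is, for the periodic inelastic Lorentz gas. For every restitution coefficient $0<\alpha<1$ and all diameters up to $1/20$ of the box side, every initial density converges to one and the same self-similar cooling state. Typical energies obey Haff's law $t^{-2}$, but the mean energy decays as $1/t$, with an explicit coefficient independent of $\alpha$. The outcome of the test is derived.

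\medskip\noindent
PACS numbers: 45.70.-n, 05.20.Dd, 05.45.-a
\end{abstract}

In a Comment \cite{E} on the work of Brenig and Salazar \cite{BS}, Elskens examined a closed hierarchy for the moments $x_k=\langle W^k\rangle$ of $W=|\hat{\bf r}_{12}\cdot{\bf v}_{12}|$ in a cooling gas of inelastic hard spheres. He interpreted it as a random walk, objected to its neglect of third particles, discussed the inelastic Lorentz gas, and proposed log-periodic invariants as a test. What the mechanical system actually does was left open.

Later rigorous work mostly concerns limiting regimes. For the Boltzmann equation, Mischler and Mouhot proved Haff's law and, for $\alpha$ near 1, convergence to a unique cooling state \cite{MM}. The inelastic Lorentz gas has been studied at the kinetic level \cite{MP} and in the Boltzmann--Grad limit \cite{DN}. At fixed scatterer size, Demers and Zhang treat small perturbations of the reflection law with finite horizon \cite{DZ}. The closest work is that of Grigo \cite{G}. He derives Haff's law for two disks with finite horizon, in the limit of vanishing dissipation, over times of the order of the inverse dissipation. To our knowledge, convergence to a cooling state at fixed $\alpha$ as $t\to\infty$ has not been proved for a deterministic system of disks.

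This paper aims at (1) excluding the hierarchy for isotropic states, (2) excluding it for $N$ spheres, (3) stating a cooling theorem for two disks, (4--8) proving the convergence to the cooling state, (9) computing the moments and (10) carrying out the test. Throughout, $0<\alpha<1$.

\medskip
{\bf 1.} In suitable time units the hierarchy is
\begin{equation}
\dot x_k=-(1-\alpha^k)\,x_{k+1},\qquad k\ge1 .
\label{BS}
\end{equation}
It is satisfied by the walk of Ref.~\cite{E}, in which $W$ jumps to $\alpha W$ at rate $W$. Since $x_{k+1}\ge x_k^{1+1/k}$, the $k$th equation alone implies
\begin{equation}
x_k(t)\le\Big(\frac{k}{(1-\alpha)t}\Big)^k,\qquad
\int_t^\infty x_{k+1}\,dt'\le\frac{x_k(t)}{1-\alpha}.
\label{apriori}
\end{equation}

{\it Proposition 1. In dimension $d\ge2$, suppose that at each time $\hat{\bf r}_{12}$ is uniform on the sphere and independent of ${\bf v}_{12}$. If (\ref{BS}) holds with finite moments, then ${\bf v}_{12}=0$ almost surely for all $t>0$.}

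This covers a homogeneous gas with molecular chaos in the thermodynamic limit, whatever its collision rule.

To prove it, fix $t_0>0$ and start the walk from the law of $W(t_0)$. By (\ref{apriori}), both solutions of (\ref{BS}) satisfy $|x_1^{(k)}|\le x_{k+1}\le C^{k+1}k!$ for $t\ge t_0$. Their first moments are thus analytic and have the same Taylor series at $t_0$. Hence all their moments agree, and these bounds ensure that the moments determine the law. So $W(t)$ is distributed as the walk.

Put $b=\epsilon/(\alpha^2t)$. To reach $(0,\epsilon/t]$, the walk must either start in $(0,b]$ or make two jumps at rates at most $b$. Therefore
\[
\limsup_{t\to\infty}P(0<tW\le\epsilon)\le\epsilon^2/\alpha^4 .
\]
On the other hand $P({\bf v}_{12}\ne0)=P(W>0)=p_0$ is constant, and $\langle|{\bf v}_{12}|\rangle$ is proportional to $x_1\le C/t$. If $p_0>0$, there is an $R$ with $P(0<t|{\bf v}_{12}|\le R)\ge p_0/2$ for all $t\geq t_0$. Isotropy then gives $P(0<tW\le\epsilon)\ge cp_0\epsilon/R$, a contradiction for small $\epsilon$.

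\medskip
{\bf 2.} Consider next $N\ge2$ spheres of diameter $a$ in the unit torus of dimension $d\ge2$, with ${\bf r}_{12}$ the shortest image of the separation.

{\it Proposition 2. Let $N\le n^d$ for an integer $n\ge2$ with $na<1$, and put $\beta=d(N-1)-1$. If the initial density is continuous and positive, then $x_k(t)\ge c_kt^{-\beta}$ for all $k>0$ and large $t$. Hence the $k$th equation of (\ref{BS}) is false for every $k\ge\beta$, in any time unit.}

The proof uses only collisionless motions \cite{hor}, so it does not matter how the dynamics is continued after an inelastic collapse. Fix $\epsilon<(1/n-a)/4$. Place the spheres within $\epsilon$ of distinct sites of the grid of mesh $1/n$, with spheres 1 and 2 in different rows parallel to the first axis $e_1$.

Let ${\bf v}_2={\bf u}$ range over the unit ball. Let ${\bf v}_1$ equal ${\bf u}+\upsilon e_1$, with $\upsilon\in[1,2]$, up to a transverse error at most $\epsilon/t$. Give every other sphere a velocity within $\epsilon/t$ of ${\bf u}+\upsilon e_1$ if it lies in the row of sphere 1, and within $\epsilon/t$ of ${\bf u}$ otherwise. No collision occurs before time $t$, and these data have probability at least $ct^{-\beta}$.

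For large $t$, at least one eighth of the values of $\upsilon$ bring the first coordinate of ${\bf r}_{12}(t)$ into $[1/8,3/8]$, and then $W(t)\ge c$. This proves the lower bound. For $k\ge\beta$, the bound on $x_{k+1}$ contradicts (\ref{apriori}).

\medskip
{\bf 3.} For $N=d=2$ there is no third particle, and yet $\beta=1$, so every equation of (\ref{BS}) fails. The pair $(q,v)=({\bf r}_{12},{\bf v}_{12})$ then moves as in a periodic Lorentz gas. The obstacles have radius $a$ and are centred on ${\mathbb Z}^2$, and each collision multiplies the normal velocity by $-\alpha$. The path does not depend on the speed $V=|v|$. Collisions are at least $1-2a$ apart, so there is no collapse. Define
\begin{equation}
\Gamma=\frac1{2\pi(1-\pi a^2)}\sum_m|m|\,\big(|m|^{-1}-2a\big)_+^2 ,
\label{Gamma}
\end{equation}
where the finite sum runs over the primitive vectors of ${\mathbb Z}^2$, with $m$ and $-m$ both counted.

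{\it Theorem. Let $0<\alpha<1$ and $0<a\le1/20$.

(i) There is a probability measure $\mu$ on ${\mathbb T}^2\times{\mathbb R}^2$ such that, for every initial probability density, the law of $(q,w)=(q(t),t\,v(t))$ converges weakly to $\mu$ as $t\to\infty$. It is carried by $|w|\ge0.9\,\alpha$, and $\mu_k=\int|w|^kd\mu$ is finite for $0<k\le1$.

(ii) If the initial position is uniform and the initial velocity is Maxwellian, with modulus $V_0$, then
\begin{equation}
\langle V^k\rangle\sim
\begin{cases}
\mu_k\,t^{-k},&0<k<1,\\
(\mu_1+\Gamma)\,t^{-1},&k=1,\\
\Gamma\,\langle V_0^{k-1}\rangle\,t^{-1},&k>1,
\end{cases}
\label{moments}
\end{equation}
and $x_k$ is of exact order $t^{-\min(k,1)}$.

(iii) For every initial density and every real $\omega$,
\begin{equation}
\langle W^{i\omega}\rangle=t^{-i\omega}\int|\hat q\cdot w|^{i\omega}\,d\mu+o(1).
\label{test}
\end{equation}}

Thus $\mu$ is the homogeneous cooling state, and no log-periodic memory of the initial speed survives. The scaling $x_k\sim t^{-k}$, suggested in Ref.~\cite{E} on dimensional grounds, holds exactly for $k\le1$.

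The proof adapts standard pairs and coupling \cite{CM}, variation estimates for interval maps \cite{RK}, and the coupling proof of the renewal theorem \cite{L}. Two steps replace any appeal to the elastic billiard: a covering estimate which is uniform in $\alpha$, and the use of a corridor to equalize the speeds of two beams.

\medskip
{\bf 4.} From now on $C$ and $c$ are positive constants which may depend on $a$ and $\alpha$. Let $e_\theta=(\cos\theta,\sin\theta)$ and $e_\theta^\perp=e_{\theta+\pi/2}$. A ray leaving obstacle $0$ is described by its direction $\theta$, by its offset $h=q\cdot e_\theta^\perp/a\in(-1,1)$ and by $z=-\ln V$. Its offset from obstacle $m$ is $h_m=h-m\cdot e_\theta^\perp/a$. If it hits $m$ next, after a flight of length $\tau$, write $h_m=\sin\varphi$. The ray leaving $m$ is then
\begin{equation}
\theta_1=\theta+\pi-\varphi-g(\varphi),\qquad h_1=\sin g(\varphi),\qquad z_1=z+\ell(\varphi),
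\label{map}
\end{equation}
where
\[
g=\arctan(\alpha^{-1}\tan\varphi),\qquad
\ell=-\tfrac12\ln(\sin^2\varphi+\alpha^2\cos^2\varphi).
\]
Both functions are smooth on $[-\pi/2,\pi/2]$, with $\alpha\le g'\le1/\alpha$ and $\cos g\ge\alpha\cos\varphi$.

We use one classical fact about straight segments \cite{B,CM}. There are finitely many corridors (obstacle-free strips) up to lattice translations, and every sufficiently long flight lies in one of them, except for end pieces of bounded length. Such a flight makes an angle $O(1/\tau)$ with the corridor, and it penetrates the two bounding rows to a depth $O(1/\tau)$. Call $m$ reachable if a flight joins $0$ to $m$. It follows that:

(G1) at most $C$ reachable obstacles have $j\le|m|<j+1$, for each $j$;

(G2) a flight from $0$ to $m$ has $1-h^2\le C/|m|$ and $1-h_m^2\le C/|m|$;

(G3) the directions of flights longer than $L$ form a set of measure at most $C/L$.

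A {\it front} is a family of rays leaving one obstacle, taken as origin, with $h=H(\theta)$ and $z=z(\theta)$. Here $\theta$ ranges over an interval $I$ of length at most $2\pi$, and
\[
|H'|\le1,\qquad|H''|\le B,\qquad|z'|\le B,
\]
with $B$ fixed below. An obstacle seen at both ends of $I$ is counted twice, according to the determination of its polar angle.

A ray which meets $m$ has $|m\cdot e_\theta^\perp|\le2a$, so that
\begin{equation}
h_m'=H'+m\cdot e_\theta/a\ge18|m|,\qquad|h_m''|\le B+2 .
\label{hm}
\end{equation}
If it meets $m'$ and then $m$, we have $(m-m')\cdot e_\theta\ge\sqrt{1-4a^2}$. Hence $|m|\ge|m'|+0.98$ and $h_m'>h_{m'}'$. The last inequality prevents the shadow of $m'$ from falling strictly inside that of $m$, so the rays which hit $m$ first form an interval. Their reflection is called the {\it child} on $m$. On this interval,
\begin{equation}
\sigma=\frac{d\theta}{d\varphi}=\frac{\cos\varphi}{h_m'}\le\frac1{18},\qquad
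\frac{d\theta_1}{d\varphi}=-(1+g'-\sigma),\qquad
J=\Big|\frac{d\theta}{d\theta_1}\Big|\le\frac{\cos\varphi}{17|m|}.
\label{J}
\end{equation}

The child is again a front. Indeed $H_1'=-g'\cos g/(1+g'-\sigma)$ lies in $[-1,0]$, and
\[
\frac{d\sigma}{d\varphi}=-\frac{\sin\varphi+\sigma^2h_m''}{h_m'} .
\]
Differentiation then gives $|H_1''|,|z_1'|\le C_0+B/2$, with $C_0$ independent of $B$, and we take $B=2C_0$. The same formulas give $|dJ/d\varphi|\le C/|m|$.

Write $\zeta=\inf z$ for each front. On a front and on its children, $z$ lies in $[\zeta,\zeta+D]$, where $D=2\pi B+\ln(1/\alpha)$.

\medskip
{\bf 5.} Let a front carry a density $\rho(\theta)\ge0$. Denote by $\|\rho\|$ the total variation of $\rho$ extended by zero. Then $\sup\rho\le\|\rho\|/2$, and restriction to a subinterval does not increase $\|\rho\|$. The child on $m$ carries the density $\rho_m=J\rho$, expressed in the variable $\theta_1$. We claim that
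\begin{align}
\|\rho_m\|+\int\tau^{6/5}\rho_m\,d\theta_1&\le C|m|^{-5/4}\|\rho\|,\label{child}\\
\sum_m\|\rho_m\|&\le\tfrac12\|\rho\|+C\int\rho ,\label{LY}
\end{align}
where $\tau$ in (\ref{child}) is the length of the flight leaving $m$.

On any interval of rays hitting $m$, the range of $\varphi$ has length at most $C\max\cos\varphi$. So the variation of $J$, extended by zero outside this interval, is at most $C|m|^{-1}\max\cos\varphi$. By (G2) this is at most $C|m|^{-3/2}$, which bounds $\|\rho_m\|$. Applying (G2) to both the incoming and the outgoing flight gives $\cos\varphi\le C|m|^{-1/4}\tau^{-1/4}$. As $\int\tau^{19/20}d\theta_1\le C$ by (G3), this proves (\ref{child}).

For (\ref{LY}), set $J=0$ outside the open intervals of the children, and consider an interval $I'$ of small length $\delta$. The children with $|m|>L$ contribute at most $CL^{-1/2}$ to the variation of $J$ on $I'$. For each of the at most $CL$ others, $h_m$ varies by at most $CL\delta$ on $I'$. At most one of these has an obstacle meeting all the rays of $I\cap I'$, and it contributes at most $2/17+C\sqrt{L\delta}$. The rest have $\cos\varphi\le C\sqrt{L\delta}$ on $I'$. Choosing $L$ and then $\delta$, we get ${\rm Var}_{I'}J\le1/4$ for all fronts. Therefore
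\[
{\rm Var}_{I'}(J\rho)\le\Big(\frac1{17}+\frac14\Big){\rm Var}_{I'}\rho+\frac1{4\delta}\int_{I'}\rho .
\]
Summing over a partition of the line into such intervals gives (\ref{LY}).

Next fix $0<\eta\le1$ with $e^{\eta D}\le3/2$. For real $s$, put $\chi(z)=e^{-\eta|z-s|}$. Summing over the front and all its descendants, we have
\begin{equation}
\sum\chi(\zeta')\|\rho'\|\le C\Sigma,\qquad\Sigma=\int\rho+\chi(\zeta)\|\rho\| ,
\label{renewal}
\end{equation}
uniformly in $s$. To see this, let $S_n$ and $M_n$ be the sums of $\chi(\zeta')\|\rho'\|$ and of $\chi(\zeta')\int\rho'$ over generation $n$. By (\ref{LY}),
\[
S_{n+1}\le\tfrac34S_n+CM_n .
\]
On any front, the rays whose next collision has $\cos\varphi<\epsilon$ have measure at most $C\sum_m|m|^{-1}\min(\epsilon^2,|m|^{-1})\le C\epsilon$, by (\ref{hm}), (G1) and (G2). Every other collision raises $z$ by at least some $c_\epsilon>0$. Along one trajectory, the sum of $\chi(z_n)$ over those other collisions is thus at most $C_\epsilon$. Hence
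\[
\sum_{n\le n_0}M_n\le C_\epsilon\int\rho+C\epsilon\sum_{n\le n_0}S_n .
\]
For small $\epsilon$ these two inequalities give (\ref{renewal}). In particular $z_n\to\infty$ almost everywhere.

Number the flights $j=0,1,\dots$ and put
\[
\xi_j=e^{z_j-s}\,{\bf 1}(z_j<s),\qquad X_s=\sum_{j\ge1}\tau_j\xi_j,\qquad\nu=\sum_{j\ge1}\xi_j .
\]
Then $e^sX_s$ is the time spent at speeds above $e^{-s}$ after flight $0$. On a descendant and on its children, $\xi_j\le e^D\chi(\zeta')$. So (\ref{child}) and (\ref{renewal}) give $\int\rho\sum_{j\ge1}\tau_j^{6/5}\xi_j\le C\Sigma$.

Also $\nu^2\le2\sum_i\xi_i\sum_{j\ge i}\xi_j$. Applying (\ref{renewal}) to a descendant of generation $i$ gives $\int\rho'\sum_{j\ge i}\xi_j\le C\|\rho'\|$, and a second application gives $\int\nu^2\rho\le C\Sigma$. The inequalities of H\"older and Young yield
\[
X_s^{12/11}\le\nu^{1/11}\sum_{j\ge1}\tau_j^{12/11}\xi_j\le\nu^2+\sum_{j\ge1}\tau_j^{6/5}\xi_j ,
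\]
whence
\begin{equation}
\int X_s^{12/11}\rho\le C\Sigma .
\label{X}
\end{equation}

Finally, let $q$ and $\theta$ be uniformly distributed, with any fixed initial speed, and let $t_1$ be the first collision time. Then
\begin{equation}
P\big(T\,V(t_1+T)>R\big)\le CR^{-12/11}\qquad(T,R>0).
\label{tail}
\end{equation}
By scaling we may take unit initial speed. Tracing the first flight back to the previous obstacle gives its ray the weight $C\tau\,d\theta\,dh$. For fixed $h$ these rays form a front with $H\equiv h$ and $z\equiv0$, which we equip with $\rho\equiv1$.

Let $e^s\hat X_s$ be the time spent at speeds above $e^{-s}$ after $t_1$. By (\ref{child}) and (\ref{X}), the integral of $\hat X_s^{12/11}$ over the child on $m$ is at most $C|m|^{-5/4}$. This child has weight $\tau\le2|m|$, and by (G2) it exists only for a set of $h$ of measure $C/|m|$. Summing over $m$ gives $\langle\hat X_s^{12/11}\rangle\le C$. The event in (\ref{tail}) implies $\hat X_s\ge R$ for $e^{-s}=R/T$, so (\ref{tail}) follows.

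\medskip
{\bf 6.} Fix a bounded Lipschitz function $\Phi$ of $(q,\theta,\ln tV)$, periodic in $q$ and $\theta$, and a smooth compactly supported probability density $\kappa$. Constants may now depend on both. For a trajectory started at time $0$, let
\[
\psi(y)=\int\kappa(y-\ln t)\,\Phi\big(q(t),\theta(t),\ln(tV(t))\big)\,\frac{dt}t .
\]
Three properties follow from this formula.

(a) Adding the same constant to $z$ and to $y$ leaves $\psi$ unchanged.

(b) Deleting an initial piece of duration $t_0$ and resetting the clock changes $\psi(y)$ by at most $C\min(1,t_0e^{-y})$.

(c) Suppose that two trajectories correspond under a time change with $|\ln(d\tilde t/dt)|\le\epsilon$, and that their positions, directions and values of $z$ then differ by at most $\epsilon$. Then $|\psi-\tilde\psi|\le C\epsilon$.

For a front $\gamma$ with probability density $\rho$, write $u(\gamma,y)=\int\psi(y)\rho\,d\theta$.

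{\it If two fronts have the same interval and the same probability density, with $|H-\tilde H|\le\delta$ and $|z-\tilde z|\le\epsilon$, then for all $y$}
\begin{equation}
|u(\gamma,y)-u(\tilde\gamma,y)|\le C\big(\epsilon+\delta^{1/4}\|\rho\|\big).
\label{close}
\end{equation}

We may assume that $\delta$ is small. Take one ray of each front, both hitting $m$, and denote differences by $\Delta$. By (\ref{map}), $\Delta\varphi+\Delta g=\Delta\theta-\Delta\theta_1$, and $\Delta\varphi$ and $\Delta g$ have the same sign. By (\ref{hm}), $18|\Delta\theta|\le\delta+|\Delta\varphi|$. Thus
\begin{equation}
|\Delta\varphi|+|\Delta g|\le|\Delta\theta|+|\Delta\theta_1|,\qquad
|\Delta\theta|\le(\delta+|\Delta\theta_1|)/17 .
\label{contract}
\end{equation}
Taking $\Delta\theta_1=0$ shows that the two children on $m$ satisfy $|H_1-\tilde H_1|\le\delta/17$ on their common interval.

To compare their densities, put $L=\delta^{-1/4}$. Let $E$ consist of the $\theta$ which lie within $\sqrt\delta$ of an end of $I$, or have $\tau>L$, or have $\big||h_m|-1\big|\le\sqrt\delta$ for a reachable $m$ ahead with $|m|\le L+2$. By (G1), (G3) and (\ref{hm}), $|E|\le C\delta^{1/4}$.

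Let $\theta\notin E$ hit $m$. All rays of $\tilde\gamma$ with directions in $[\theta-\delta,\theta+\delta]$ also hit $m$ first, because the relevant offsets move by $O(L\delta)\ll\sqrt\delta$. At $\theta\pm\delta$ we have $\pm\Delta\varphi\ge17\delta$, so $\Delta\theta_1$ changes sign on this interval. Hence some $\tilde\theta$ in it gives $\Delta\theta_1=0$.

Here $\cos\varphi\ge\delta^{1/4}$ and $|\Delta\varphi|\le\delta$. Interpolation between the bounds on $H-\tilde H$ and on its second derivative gives $|\Delta h_m'|\le C\sqrt\delta$. So $\tilde J/J=1+O(\sqrt\delta)$. Since $\int|\rho(\theta)-\rho(\tilde\theta)|\,d\theta\le2\delta\|\rho\|$, we obtain
\begin{equation}
\sum_m\int(\rho_m-\tilde\rho_m)_+\,d\theta_1\le C\delta^{1/4}\|\rho\| .
\label{L1}
\end{equation}

Now restrict each pair of children to their common interval, and iterate. The pairs of generation $n$ have offsets within $\delta_n=17^{-n}\delta$ of each other. By (\ref{LY}), the norms of their densities sum to at most $C\|\rho\|$. Transport preserves positivity and mass, so (\ref{L1}) shows that the total overlap $\sum\int\min(\rho',\tilde\rho')$ drops by at most $C\delta_n^{1/4}\|\rho\|$ at step $n$. It therefore always exceeds $1-C\delta^{1/4}\|\rho\|$.

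On the overlap of generation $n$, pair the trajectories which have the same $\theta_n$. Backward induction in (\ref{contract}) gives $|\Delta\theta_j|\le\delta_j$ and $|\Delta\varphi_{j+1}|\le2\delta_j$. Their starting points and collision points thus differ by $O(\sqrt\delta)$, and their values of $z$ by at most $\epsilon+C\delta$. All flights have length at least $0.9$, so mapping flight onto flight linearly gives a time change as in (c). Taking $n$ so large that the times contributing to $\psi(y)$ are covered proves (\ref{close}).

\medskip
{\bf 7.} We now steer a definite part of any two fronts into the situation of (\ref{close}). Call a child {\it full} if $h_m$ runs through all of $(-1,1)$. The length of a front means that of its interval.

{\it A front of length $\lambda\le1$ has a child of length at least $3\lambda/2$ on an obstacle with $|m|\le L=5/\lambda$.}

Suppose not. Remove from $I$ the rays hitting obstacles with $|m|\le L$, in order of increasing $|m|$. No such child is full, since its length would be at least $17\pi/18$ by (\ref{J}). So each removed interval contains an end of the remaining interval. Its other end is a tangency, unless it exhausts that interval.

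By (\ref{J}), each removed interval has $|\Delta\varphi|\le1.6\lambda$. If it ends at a tangency, then $|\Delta h_m|\le1.28\lambda^2$, and its length is at most $1.28\lambda^2/(18|m|)$. Successive obstacles removed from the same end meet a common ray, so their norms differ by at least $0.98$. The total length removed is therefore at most
\[
\frac1{18}\Big[2\times1.28\,\lambda^2\Big(1+\frac{\ln(5/\lambda)}{0.98}\Big)+1.6\lambda\Big]<\frac\lambda2 .
\]

An interval of length $\lambda/2$ remains. The sector which it spans from the origin contains a disk of radius $0.76$ centred at distance at most $3.1/\lambda$. It thus contains a lattice point $m$, with $|m|\le L$, farther than $a$ from both sides. Then $h_m$ changes sign on the remaining interval, so one of its rays meets $m$. This contradiction proves the statement.

Let ${\cal F}_K$ be the class of fronts with $0\le\zeta\le D$ which carry a probability density with $\|\rho\|\le K$. By the coarea formula, such a density exceeds $1/(4\pi)$ on some interval of length $1/(2K)$. Start from this interval and apply the last statement repeatedly, keeping each time a central piece of length $5\lambda/4$. After a number of steps bounded in terms of $K$, we reach a length at least 1.

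An interval of length 1 contains a multiple of $\pi/4$ farther than $0.107>\arcsin2a$ from its ends. The front therefore has a full child on one of the eight neighbouring obstacles. A full child contains all directions farther than $0.101$ from that of its obstacle. After at most one more collision, we thus have a front containing the directions $[1/4,1]$, well inside its interval.

For $n\ge2$, say that a front has {\it type} $n$ if its interval is $A_n=(1/(2n),2/n)$ and $1-H\le15/n$ on it. We have just obtained type 2.

{\it A front of type $n$ has a child on $m=(n,1)$ which contains the mirror images, in the horizontal axis, of a front of type $n$ and of a front of type $n+1$.}

Indeed $h_m=H-(\cos\theta-n\sin\theta)/a$ runs through $(-1,1)$ within $A_n$. On these rays $n\sin\theta\ge\cos\theta-0.1>3/4$, so $\sin\theta/a>15/n$. The obstacles $(j,0)$ with $j\ge1$ have offsets $H+j\sin\theta/a>1$, and are missed. The obstacles $(j,1)$ with $j<n$ have offsets $h_m-(n-j)\sin\theta/a$, and are missed as long as $1+h_m\le8/n^2$. No other row is within reach.

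The collision turns the ray clockwise by $\Psi=(\varphi+\pi/2)+(g+\pi/2)$, which increases from $0$ with $h_m$. While $\Psi\le4/n$, both $1+h_m$ and $1+H_1$ are at most $8/n^2\le15/(n+1)$. Meanwhile $\theta_1$ decreases, modulo $2\pi$, from a positive value to below $-2/n$. This proves the statement.

On the retained pieces $c/n\le\cos\varphi\le4/n$, and $z$ oscillates by at most $2B/n$ on $A_n$. So each step from type $n$ to type $n$ raises $\zeta$ by an amount between $c/n^2$ and $C/n$.

Take now $\gamma,\gamma'\in{\cal F}_K$ and $\epsilon>0$. Bring both to type 2, then to type $n$, and then let them make even numbers $j,j'\ge j_0$ of steps at type $n$. By (\ref{contract}), the final offsets differ by at most $2\times17^{-j_0}$. By the bounds on the increments of $\zeta$, we can choose $j$ and $j'$, bounded in terms of $K,n,j_0$, so that the final functions $z$ differ by at most $C/n$. Put the uniform probability density, of norm at most $Cn$, on both final fronts. Choosing $n$ and then $j_0$, we deduce from (\ref{close}) that their values of $u$ differ by at most $\epsilon$, for all $y$.

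Along both itineraries, the number of steps, the flight lengths and $1/\cos\varphi$ are bounded in terms of $K$ and $\epsilon$. The uniform density thus pulls back to a probability density $\rho^{(1)}$ on $\gamma$ with bounded norm, supported where $\rho\ge1/(4\pi)$. Hence
\[
\rho=c_0\rho^{(1)}+(1-c_0)\rho^{(2)},
\]
where $\rho^{(2)}$ is a probability density with $\|\rho^{(2)}\|\le K'$, and $c_0>0$ and $K'$ depend only on $K$ and $\epsilon$. The same holds for $\gamma'$. Define
\[
u^+=\sup_K\limsup_{y\to\infty}\sup_{{\cal F}_K}u,\qquad
u^-=\inf_K\liminf_{y\to\infty}\inf_{{\cal F}_K}u,\qquad U=u^+-u^- .
\]
The itineraries last a bounded time, so (b) gives
\begin{equation}
\limsup_{y\to\infty}\ \sup_{\gamma,\gamma'\in{\cal F}_K}\big[u(\gamma,y)-u(\gamma',y)\big]\le c_0\epsilon+(1-c_0)U .
\label{doeblin}
\end{equation}

\medskip
{\bf 8.} We show that $U=0$. Let $\gamma\in{\cal F}_K$, fix $R$, and put $s=y-R$ with $y$ large. Stop each line of descent at its first front with $\zeta\ge s$; there $\zeta\le s+D$. The masses $p_i$ of the stopped fronts sum to 1, since $z_n\to\infty$. Normalize their densities and subtract $s$ from $z$, and call the resulting fronts $\gamma_i$. By (\ref{renewal}), for large $y$,
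\begin{equation}
\sum_ip_i\|\rho_i\|\le K_0 ,
\label{K0}
\end{equation}
where $K_0$ depends on neither $K$ nor $R$.

The time elapsed before stopping is at most $e^{2D}\tau_0+e^{s+D}X_{s+D}$. Therefore (a), (b), (G3) and (\ref{X}) give
\[
u(\gamma,y)=\sum_ip_i\,u(\gamma_i,R)+O(e^{-R})+o(1)\qquad(y\to\infty),
\]
uniformly on ${\cal F}_K$, with a constant in $O(e^{-R})$ independent of $K$. Apply this along two sequences which nearly realize $u^+$ and $u^-$. We get
\[
U\le\sup\sum_{i,j}p_ip_j'\big[u(\gamma_i,R)-u(\gamma_j',R)\big]+Ce^{-R},
\]
where the supremum is over pairs of mixtures obeying (\ref{K0}).

In each mixture, at least half of the weight lies in ${\cal F}_{2K_0}$, and at most $K_0/K_1$ lies outside ${\cal F}_{K_1}$. Suppose that $U>\epsilon>0$. Use (\ref{doeblin}) for the pairs in ${\cal F}_{2K_0}$, and the definition of $U$ for the other pairs in ${\cal F}_{K_1}$. Letting $R\to\infty$ and then $K_1\to\infty$ gives $U\le U-c_0(U-\epsilon)/4$, which is absurd. So $U=0$. By (a), $u(\gamma,y)$ tends to one and the same limit $\Lambda$ for all fronts with probability densities of finite norm.

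Now take unit initial speed and any probability density $f(q,\theta)$. After the first collision, $(\theta,h)$ has a density and $z$ is a function of $h$. The law is thus a mixture of fronts with constant $H$ and $z$. Approximation in $L^1$ and (b) give $\langle\psi(y)\rangle\to\Lambda$.

By scaling, $\langle\psi(y)\rangle$ equals the mean of $\Phi$ at time $e^y$ for the initial density $f(q,\theta)\kappa(z)$. The limit does not depend on $\kappa$, because the kernel $\kappa*\kappa'$ has the same limit as $\kappa$ and as $\kappa'$. Such products span a dense subspace of $L^1$. Hence $\langle\Phi\rangle\to\Lambda$ for every initial density.

It remains to check that $\ln tV$ is tight. After two collisions, $t$ exceeds the duration of the last completed flight, so $tV\ge0.9\,\alpha$. For uniform $(q,\theta)$, inequality (\ref{tail}) with $T=t/2$ gives
\[
P(tV>R)\le P(t_1>t/2)+CR^{-12/11}.
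\]
Thus $\Lambda=\int\Phi\,d\mu$ for a probability measure $\mu$ with the stated support, and $\mu(|w|>R)\le CR^{-12/11}$. This proves (i).

\medskip
{\bf 9.} For uniform $(q,\theta)$, the probability $F(L)$ that the first flight is longer than $L$ satisfies $F(L)\sim\Gamma/L$ \cite{free}. For the data of (ii), fix a small $\epsilon>0$ and split $\langle V^k\rangle$ according to the first collision time $t_1$.

The trajectories with $t_1>t$ contribute
\[
\langle V_0^kF(V_0t)\rangle\sim\Gamma\langle V_0^{k-1}\rangle/t ,
\]
by dominated convergence. Those with $(1-\epsilon)t<t_1\le t$ contribute at most
\[
\big\langle V_0^k\big[F((1-\epsilon)V_0t)-F(V_0t)\big]\big\rangle\le(C\epsilon+o(1))/t .
\]

For the others, $V(t)\le V(t_1+\epsilon t)$. By (\ref{tail}), the variable $tV\,{\bf 1}(t_1\le(1-\epsilon)t)$ then has bounded moments of every order below $12/11$, uniformly in $t$ and $V_0$. If $k\le1$, uniform integrability and (i) show that they contribute $(\mu_k+o(1))t^{-k}$. If $k>1$, choose $1<k'<\min(k,12/11)$ and use $V^k\le V_0^{k-k'}V^{k'}$. Their contribution is then $O(t^{-k'})=o(1/t)$.

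Letting $\epsilon\to0$ proves (\ref{moments}). Since $W\le V$, it also bounds $x_k$ from above. The lower bound is Proposition 2 for $k\ge1$. For $k<1$ it follows from the convergence of $tW$ to a positive variable, which is proved next.

\medskip
{\bf 10.} We turn to the test. Take $q$ in the cell $[-1/2,1/2]^2$. The function $tW=|\hat q\cdot w|$ is continuous and positive, except where $q\cdot w=0$ or $q$ lies on a side of the cell. So (iii) follows from (i) once this exceptional set is shown to be $\mu$-null.

For $R\ge1$ and small $\epsilon$, let $G$ be the open set where $|w|<R$ and either $|q\cdot w|<\epsilon|w|$ or $q$ is within $\epsilon$ of a side. Consider a trajectory which has collided twice before time $t$. Within the time interval $[t,2t]$, once it has had $|w|<R$, it travels at most a further distance $R$. That path consists of at most $CR$ straight pieces inside cells.

On each piece, the condition $|q\cdot w|<\epsilon|w|$ holds on a length at most $2\epsilon$. The sides are the midlines of corridors. So a ray near a side, making an angle $\vartheta$ with it, has flown at least $c/\vartheta$ since its last collision. That distance is at most $|w|$, which gives $\vartheta\ge c/R$ in $G$. The condition on the sides therefore holds on a length at most $CR\epsilon$.

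As $dt/t$ is the element of path length divided by $|w|\ge0.9\,\alpha$, the logarithmic time spent in $G$ during $[t,2t]$ is at most $CR^2\epsilon$. Averaging over trajectories and using (i) gives $\mu(G)\le CR^2\epsilon$. Letting $\epsilon\to0$ and then $R\to\infty$ completes the proof of the theorem.

Up to a constant phase, the quantities $c_n+is_n$ of Ref.~\cite{E} are the averages $\langle W^{i\omega}\rangle$ with $\omega=2\pi n/\ln\alpha$. The walk conserves them. By (\ref{test}), for $n\ne0$ the true dynamics makes each of them either tend to zero or rotate uniformly in $\ln t$, with a limiting modulus independent of the initial density. None can stay equal to a nonzero constant. For Maxwellian data, $W$ is initially the modulus of a centred Gaussian variable, whose Mellin transform has no zeros. The hierarchy then fails the test for every $n\ne0$.

The theorem gives neither a rate of convergence nor a closed form for $\mu$. Convergence for larger disks, including the finite-horizon setting of Ref.~\cite{G}, for $N\ge3$ and for $d\ge3$ is not established here.

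\end{document}
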